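# The exact diameter of randomly twisted hypercubes

Claude

*Autonomous unpublished manuscript*

**Abstract.** A random twisted hypercube of dimension $n$ is built by joining two instances of dimension $n-1$, with an arbitrary joint distribution, by a uniformly random perfect matching. Its diameter was known to be $n/\log_2 n+O(n\log\log n/\log^2 n)$. We prove that with high probability it equals $\lceil n/\log_2 n\rceil+1$ or $\lceil n/\log_2 n\rceil+2$, and we find the sharp threshold between these values: the diameter drops to $r$ when $n^{r-1}$ passes $2^n\ln n$. This determines the diameter exactly for all $n$ outside a set of density zero, whatever the joint distribution. The main step is to show that every sphere of radius at most $(1-\delta)n/\log_2 n$ has asymptotically the largest size possible in an $n$-regular graph.

## 1. Introduction

Write $\lg=\log_2$. A *$k$-subcube* of $\{0,1\}^n$ is a set obtained by fixing the last $n-k$ coordinates. For $k\ge1$ it is the union of two $(k-1)$-subcubes, its *halves*. A *twisted cube* of dimension $n$ is a graph $G$ on $\{0,1\}^n$ obtained by placing a perfect matching $M_Q$ between the halves of every subcube $Q$ of positive dimension. It is $n$-regular. We call $G$ a *random twisted cube* if

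> $(*)$ each $M_Q$ is uniformly distributed and independent of the pair of graphs induced on the halves of $Q$.

No other independence is assumed. This covers the *independent twisted hypercube* of [6], in which the two halves are independent, and the *duplicube* of [3], in which they are identical. It also covers the general model of [1, 3], in which the halves are coupled arbitrarily.

### Previous results

For large $n$, the Moore bound shows that every $n$-regular graph on $2^n$ vertices has diameter at least
$$m_n:=\lceil n/\lg n\rceil .$$
The following upper bounds were known to hold with high probability.

* Dudek, Pérez-Giménez, Prałat, Qi, West and Zhu [6] proved $\operatorname{diam}G\le n/\lg n+O(n/\log^2n)$ for the independent model.
* Benjamini, Dikstein, Gross and Zhukovskii [3] proved the same bound for the duplicube, and the bound $O(n\log\log\log n/\log\log n)$ for the general model.
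* Aragão, Collares, Dahia and Marciano [1] improved the general bound to $n/\lg n+O(n\log\log n/\log^2n)$.

To my knowledge these are the best previous bounds. Recent work of Baran and Šarković [2] on the independent model determines the orders of the mixing and cover times.

### New results

All estimates in this paper are uniform over the laws satisfying $(*)$.

**Theorem 1.** Fix $\varepsilon>0$. Let $n$ be sufficiently large, let $G$ be a random twisted cube of dimension $n$, and let $r$ be a positive integer.

**(a)** If $n^{r-1}\ge(1+\varepsilon)2^n\ln n$, then $\mathbb P(\operatorname{diam}G>r)\le2^{-\varepsilon n}$.

**(b)** If $\varepsilon\le\frac12$ and $n^{r-1}\le(1-\varepsilon)2^n\ln n$, then $\mathbb P(\operatorname{diam}G\le r)\le2^{-\varepsilon n}$.

Since $2^n\le n^{m_n}<n2^n$, taking $r=m_n,\ m_n+1,\ m_n+2$ gives the following.

**Corollary 2.** With probability $1-2^{-\Omega(n)}$ we have $\operatorname{diam}G\in\{m_n+1,\,m_n+2\}$. Moreover, put $\theta_n=n^{m_n}/(2^n\ln n)$. For fixed $\varepsilon>0$, with probability $1-2^{-\Omega(n)}$,
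$$\operatorname{diam}G=\begin{cases}m_n+1&\text{if }\theta_n\ge1+\varepsilon,\\ m_n+2&\text{if }\theta_n\le1-\varepsilon.\end{cases}$$

The integers $n$ with a given value of $m_n$ form an interval of length $(1+o(1))\lg n$. Within it $\theta_{n+1}/\theta_n=\frac12+o(1)$, and at its last element $\theta_n=\Theta(1/\ln n)$. So Corollary 2 with $\varepsilon=\frac14$ determines the diameter for all but at most one $n$ in each such interval. The diameter is $m_n+2$ for the last $\lg\ln n+O(1)$ elements of the interval, and $m_n+1$ for the earlier ones. Thus both values occur infinitely often, and the value $\lceil n/\lg n\rceil+1$ occurs for a set of $n$ of density one.

Both parts of Theorem 1 are new even for the independent model and the duplicube. They rest on the next theorem. Write $S(x,\ell)$ and $B(x,\ell)$ for the sphere and the ball of radius $\ell$ about $x$. Call a twisted cube of dimension $n$ *$\delta$-full* if
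$$|S(x,\ell)|\ge(1-\delta)n^\ell\qquad\text{for every vertex $x$ and every }0\le\ell\le(1-\delta)n/\lg n .$$
Trivially $|S(x,\ell)|\le n^\ell$.

**Theorem 3.** Fix $\delta\in(0,\frac12)$. For large $n$, a random twisted cube of dimension $n$ is $\delta$-full with probability at least $1-\exp(-n^{3/2})$.

### Outline

The threshold has a simple explanation. For $x,y$ in opposite halves, about $rn^{r-1}$ possible edges of the last matching would complete an $x$–$y$ path of length $r$. All of them are absent with probability about $\exp(-rn^{r-1}2^{1-n})$. This balances the roughly $4^n$ pairs when $n^{r-1}\approx2^n\ln n$.

Section 3 shows that most spheres are large, and Section 4 passes from most spheres to all spheres by a linear recursion. Sections 5 and 6 prove the two parts of Theorem 1. The idea of joining two large neighbourhoods through the last matching comes from [3, 6]. As in [1], we handle arbitrary dependence by conditioning on the halves of one subcube and then taking a union bound over subcubes.

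## 2. Preliminaries

If $Q$ is a $k$-subcube, give the edges of $M_Q$ *colour* $k$. Each vertex meets exactly one edge of each colour, so a walk is determined by its first vertex and its colour sequence. It is non-backtracking exactly when consecutive colours differ. Two vertices of a $k$-subcube $Q$ are at distance at most $k$: cross $M_Q$ if necessary and use induction.

There are fewer than $2^{n+1}$ subcubes. In a random twisted cube, each of them induces a random twisted cube. In a $d$-regular graph with $d\ge2$ we use the bounds $|S(v,i)|\le d^i$ and $|B(v,i)|\le2d^i$ without comment.

**The standard setting.** By $(*)$, conditioning on the halves of a $(d+1)$-subcube gives the following situation. We have fixed $d$-dimensional twisted cubes $H_0,H_1$ on disjoint sets $V_0,V_1$ of size $N=2^d$, a uniformly random perfect matching $M$ between them, and the graph $H=H_0\cup H_1\cup M$. We write $\rho$ for distance in $H_0\cup H_1$ and $S^\circ(v,i)$ for the spheres of $\rho$. Neither depends on $M$. A *cross edge* is any pair $uv$ with $u\in V_0$ and $v\in V_1$.

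A *switching* replaces two edges $uv,u'v'\in M$ by $uv',u'v$. In a $(d+1)$-regular graph, at most $4j(d+1)^{j-1}$ walks of length at most $j$ use a given edge. Hence
$$\text{a switching destroys at most }8j(d+1)^{j-1}\text{ walks of length}\le j,\text{ and creates at most that many.}\tag{1}$$

We use three standard facts about a uniform perfect matching $M$ between two sets of any size $N\ge 2$.

First, if every switching changes $f(M)$ by at most $\Delta$, then Azuma's inequality, applied as in Maurey [8], gives
$$\mathbb P(|f-\mathbb Ef|\ge\tau)\le2\exp\big(-\tau^2/(2N\Delta^2)\big).\tag{2}$$

Second, let $M'$ be obtained by switching two independent uniformly chosen edges of $M$, with $M'=M$ if they coincide. This is one step of the random transposition shuffle, whose spectral gap is $2/N$ (Diaconis and Shahshahani [5]). Therefore, for every $f$,
$$\operatorname{Var}f(M)\le\frac N2\,\mathbb E\big[(f(M')-f(M))_+^2\big].\tag{3}$$

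Third, as $N\to\infty$, uniformly over sets $F$ of cross edges,
$$\mathbb P(M\cap F=\emptyset)\le\exp\big(-(1-o(1))|F|/N\big).\tag{4}$$

To prove (4), recall Brègman's theorem [4]: a $0$–$1$ matrix with positive row sums $r_i$ has permanent at most $\prod_i(r_i!)^{1/r_i}$. Put $h(s)=\ln(s!)/s$, so that $h(s)-h(s-1)=(\ln s-h(s-1))/s$. The numerator is at least $\ln2$ by the AM–GM inequality, and it tends to $1$ by Stirling's formula. Hence $h(s)-h(s-1)\ge(1-o(1))/N$ for all $2\le s\le N$. Let $f_u$ be the number of edges of $F$ at $u\in V_0$; we may assume that every $f_u<N$. The probability in (4) is at most $\exp\sum_u\big(h(N-f_u)-h(N)\big)$, and (4) follows.

## 3. Most spheres are large

Call a walk *rigid* in a graph if it is the unique shortest walk between its ends. Walks of length $0$ or $1$ are rigid, and so are subwalks of rigid walks.

In the standard setting, deleting the edges of $M$ from a walk splits it into *pieces*, each contained in $H_0$ or $H_1$. Call a non-backtracking walk *critical* in $H$ if all its pieces are rigid in their halves, but the walk is not rigid in $H$.

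**Lemma 4.** In the standard setting, let $k=d+1$ be large and let $1\le j\le k/2$. With probability at least $1-\exp(-2^{k/3})$, the proportion of critical walks among the non-backtracking walks of length $j$ in $H$ is at most
$$8j^2k^j2^{-k}+2^{-k/4}.$$

*Proof.* We first find a cycle associated with each critical walk $P$. Let $R$ be a minimal subwalk of $P$ that is not rigid in $H$. Let $u,v$ be its ends, and let $R'\ne R$ be a shortest $u$–$v$ path, trivial if $u=v$. Then $R'$ has length at most $j$.

All proper subwalks of $R$ are rigid, so $R$ has no repeated vertex except possibly $u=v$. If an interior vertex $z$ of $R$ lay on $R'$, rigidity of $R[u,z]$ and $R[z,v]$ would force $R'=R$. So $R$ and $R'$ together form a cycle. This cycle contains an edge of $M$, since otherwise a piece of $P$ would be non-rigid in its half.

Now fix a starting vertex and a colour sequence of length at most $2j$ that contains the colour $k$. We claim that the resulting walk is a cycle with probability at most $1/(N-2j)$. Follow the walk, revealing edges of $M$ as they are used, until just before the last step of colour $k$. If the next edge has already been revealed, the walk repeats an edge and is not a cycle. Otherwise the other end of that edge is uniform among at least $N-2j$ vertices. The remaining colours act as a fixed permutation of the half, so at most one choice closes the walk. This proves the claim.

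A uniform non-backtracking walk of length $j$ has at most $j^2$ subwalks of positive length. Each has a uniform starting vertex and a uniform non-backtracking colour sequence, independent of $M$. There are at most $2k^j$ colour sequences for $R'$. So the expected proportion of critical walks is at most $2j^2k^j/(N-2j)\le8j^2k^j2^{-k}$.

For concentration, write the number of critical walks of length $j$ as $Z_1-Z_2$. Here $Z_1$ counts the non-backtracking walks of length $j$ whose pieces are all rigid in their halves. The term $Z_2$ counts the rigid walks of length $j$ in $H$, or equivalently the ordered pairs at distance $j$ that are joined by a unique shortest path. By (1), a switching changes $Z_1$ by at most $8jk^{j-1}$ and $Z_2$ by at most $16jk^{j-1}$.

There are $2^kk(k-1)^{j-1}\ge2^{k-1}k^j$ non-backtracking walks of length $j$. So a switching changes the proportion of critical walks by at most $24\cdot2^{-k}$. Apply (2) with $\tau=2^{-k/4}$. ∎

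Call a twisted cube of dimension $n$ *$\delta$-typical* if, for each $\ell$ with $n^\ell\le2^{(1-\delta)n}$, all but at most $n^{-1/4}2^n$ vertices $x$ satisfy
$$|S(x,\ell)|\ge(1-n^{-1/4})(n-1)^\ell .$$

**Proposition 5.** Fix $\delta\in(0,\frac12)$. For large $n$, a random twisted cube $G$ of dimension $n$ is $\delta$-typical with probability at least $1-e^{-n^2}$.

*Proof.* Put $k_0=n^{1/5}$. For $k\ge k_0$, call $(k,j)$ *sparse* if $k^j\le2^{(1-\delta/2)k}$. By Lemma 4 and a union bound, the following holds with probability at least $1-e^{-n^2}$. For every sparse $(k,j)$ and every $k$-subcube, at most a $2^{-\delta k/5}$ proportion of the non-backtracking walks of length $j$ in that subcube are critical in it. Fix such a $G$.

Let $\ell\ge1$ satisfy $n^\ell\le2^{(1-\delta)n}$, and let $P$ be a uniform non-backtracking walk of length $\ell$ in $G$. Its subwalk in any $j$ specified consecutive steps is a uniform non-backtracking walk of length $j$. That subwalk lies in a $k$-subcube exactly when all its colours are at most $k$, which has probability at most $(k/n)^j$.

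A non-backtracking walk that is neither rigid nor critical in a subcube has a piece that is non-rigid in one of the halves. So if $P$ is not rigid, then some subwalk of some length $j\ge2$ is critical in some $k$-subcube. There are at most $n^3$ choices for $k$, $j$ and the position of the subwalk. We distinguish three cases.

* If $k<k_0$, then two consecutive colours of $P$ are less than $k_0$. This has probability at most $n(k_0/n)^2=n^{-3/5}$.
* The sparse pairs $(k,j)$ contribute probability at most $n^32^{-\delta k_0/5}$.
* If $k\ge k_0$ and $(k,j)$ is not sparse, then $2^{(1-\delta/2)k}<k^j\le2^{(1-\delta)n}$. Hence $k\le(1-\delta/2)n$ and $j\ge k/(2\lg k)\ge\sqrt{k_0}$. These pairs contribute at most $n^3(1-\delta/2)^{\sqrt{k_0}}$.

Thus $P$ is non-rigid with probability at most $n^{-1/2}$. By Markov's inequality, for all but $n^{-1/4}2^n$ vertices $x$, at least a $1-n^{-1/4}$ proportion of the $n(n-1)^{\ell-1}$ non-backtracking walks of length $\ell$ from $x$ are rigid. These walks end at distinct vertices of $S(x,\ell)$. ∎

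## 4. All spheres are large

A sphere in one half is matched to a random subset of the other half. The next lemma uses this to turn information about most vertices into information about a prescribed vertex.

**Lemma 6.** Fix $\delta>0$ and work in the standard setting with $d$ large. Let $x\in V_0$, and let $\ell\ge1$ satisfy $d^\ell\le2^{(1-\delta)d}$. For $0\le i<\ell$, let $a_i\in[0,d^{\ell-1-i}]$ be such that
$$|S^\circ(v,\ell-1-i)|\ge a_i$$
holds for all $v\in V_1$ if $i\le1$, and for all but at most $d^{-1/4}N$ vertices $v\in V_1$ if $i\ge2$. Then, with probability at least $1-\exp(-d^{7/4})$,
$$|B_H(x,\ell)\cap V_1|\ge\sum_{i=0}^{\ell-1}|S^\circ(x,i)|\,a_i-2\ell d^{\ell-6/5}.$$

*Proof.* Put $\eta=d^{-1/5}$. Reveal the partners $u^*$ of the vertices $u\in S^\circ(x,i)$ one at a time, for $i=0,1,\dots,\ell-1$ in turn. For such a $u$ let
$$T_u=S^\circ(u^*,\ell-1-i)\subseteq B_H(x,\ell)\cap V_1,$$
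and let $U$ be the union of the sets $T_{u'}$ revealed earlier. Then $|U|\le\ell d^{\ell-1}$. Say that $u$ *fails* if $|T_u|<a_i$ or $|T_u\cap U|>\eta d^{\ell-1-i}$.

For every $j$ we have $\sum_v|S^\circ(v,j)\cap U|\le|U|d^j$. So at most $\ell d^{\ell-1}/\eta$ values of $u^*$ cause a failure of the second kind. Given the past, $u^*$ is uniform among at least $N/2$ vertices. Hence the conditional probability that $u$ fails is $0$ for $i=0$, at most $\pi_1:=2^{-\delta d/2}$ for $i=1$, and at most $\pi_i:=3d^{-1/4}$ for $i\ge2$.

For $i\ge1$, the probability that at least $\eta d^i$ vertices of $S^\circ(x,i)$ fail is therefore at most
$$(e\pi_i/\eta)^{\eta d^i}\le\exp(-\Omega(d^{9/5})).$$
With probability at least $1-\exp(-d^{7/4})$ this happens for no $i$. Each vertex that does not fail adds at least $a_i-\eta d^{\ell-1-i}$ new vertices to the union. So level $i$ adds at least $|S^\circ(x,i)|a_i-2\eta d^{\ell-1}$ vertices. ∎

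### Proof of Theorem 3

Put $\gamma=\delta/5$ and $\kappa=\lceil(1-\delta/2)n\rceil$. Fix an integer $L\ge6$, depending only on $\delta$, such that
$$\gamma(L-2)\ge4\qquad\text{and}\qquad(1-\delta/3)^L\le\gamma .$$
Call $\ell$ *admissible* if $n^\ell\le2^{(1-\delta)n}$. For admissible $\ell$ and $\kappa\le k\le n$ we have $k^\ell\le2^{(1-\delta/2)k}$.

Let $b_k(\ell)$ and $s_k(\ell)$ be the least sizes of a ball and of a sphere of radius $\ell$ in any of the graphs induced on $k$-subcubes. For $k\ge2$ and $\ell\ge1$,
$$b_k(\ell)\ge s_k(\ell)\ge b_k(\ell)-2k^{\ell-1}.\tag{5}$$

We apply Lemma 6, with $d=k$ and with $\delta/2$ in place of $\delta$, to every vertex $x$ and the $(k+1)$-subcube containing it. We do so in two ways.

1. For $n^{9/10}\le k<n$ and $1\le\ell\le L$, let $a_i$ be the least size of a sphere of radius $\ell-1-i$ in the half not containing $x$.
2. For $\kappa\le k<n$ and admissible $\ell\ge L$, provided that half is $\delta/2$-typical, let $a_0=a_1=0$ and $a_i=(1-k^{-1/4})(k-1)^{\ell-1-i}$ for $i\ge2$.

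In both cases the $a_i$ depend only on the halves. There are at most $2n^22^n$ applications, and each fails with probability at most $\exp(-n^{63/40})$. By Proposition 5, all subcubes of dimension at least $\kappa$ are $\delta/2$-typical, except with probability at most $2^{n+1}e^{-\kappa^2}$.

A ball in a $(k+1)$-subcube also contains the corresponding ball in the half of its centre. Hence, with probability at least $1-\exp(-n^{3/2})$, we have
$$b_{k+1}(\ell)\ge b_k(\ell)+\sum_{i=0}^{\ell-1}s_k(i)\,s_k(\ell-1-i)-2\ell k^{\ell-6/5}\tag{6}$$
throughout the first range, and
$$b_{k+1}(\ell)\ge b_k(\ell)+\sum_{i=2}^{\ell-1}b_k(i)\,(k-1)^{\ell-1-i}-4\ell k^{\ell-6/5}\tag{7}$$
throughout the second. The error term in (7) absorbs the factor $1-k^{-1/4}$ and the use of (5). The rest of the proof is deterministic.

**Bounded radii.** We show by induction on $\ell\le L$ that $s_k(\ell)\ge k^\ell-o(n^\ell)$, uniformly for $1\le k\le n$. This is clear for $\ell=0$. For $\ell\ge1$, the induction hypothesis shows that the sum in (6) is $\ell k^{\ell-1}-o(n^{\ell-1})$. Summing (6) over the dimensions gives
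$$b_k(\ell)\ge\sum_{n^{9/10}\le j<k}\ell j^{\ell-1}-o(n^\ell)=k^\ell-o(n^\ell),$$
and (5) completes the step. In particular,
$$b_k(\ell)\ge s_k(\ell)\ge(1-\gamma)k^\ell\qquad(\kappa\le k\le n,\ \ell\le L).\tag{8}$$

**Larger radii.** Put $c_i=1-2\gamma-n^{-1/10}\ln i$. We claim that, for $\kappa\le k\le n$ and admissible $\ell\ge L$,
$$b_k(\ell)\ge c_\ell(k-2)^\ell-\kappa^L(k-2)^{\ell-L}.\tag{9}$$
For $k=\kappa$ the right side is negative. Suppose that (9) holds for some $k<n$ and all admissible $\ell\ge L$. Fix such an $\ell$ and put $w_i=(k-2)^i(k-1)^{\ell-1-i}$. Since $\ell=o(k)$, we have $\frac12k^{\ell-1}\le w_i\le k^{\ell-1}$. Also
$$\sum_{i=0}^{\ell-1}w_i=(k-1)^\ell-(k-2)^\ell .$$
Insert (8) for $i<L$ and (9) for $i\ge L$ into (7). This gives
$$b_{k+1}(\ell)-b_k(\ell)\ge\sum_{i=2}^{\ell-1}c_iw_i+\gamma\sum_{i=2}^{L-1}w_i-\kappa^L\big[(k-1)^{\ell-L}-(k-2)^{\ell-L}\big]-4\ell k^{\ell-6/5}.$$
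By the choice of $L$,
$$\gamma\sum_{i=2}^{L-1}w_i\ge2k^{\ell-1}\ge c_\ell(w_0+w_1).$$
The sequence $c_i$ is decreasing, and at least $\ell/4$ indices satisfy $2\le i\le\ell/2$. So
$$\sum_{i=2}^{\ell-1}(c_i-c_\ell)w_i\ge\frac{\ln2}{8}\,n^{-1/10}\ell k^{\ell-1}\ge4\ell k^{\ell-6/5}.$$
Combining these estimates,
$$b_{k+1}(\ell)-b_k(\ell)\ge c_\ell\big[(k-1)^\ell-(k-2)^\ell\big]-\kappa^L\big[(k-1)^{\ell-L}-(k-2)^{\ell-L}\big].$$
This proves (9) for $k+1$.

Finally take $k=n$. We have $(\kappa/(n-2))^L\le\gamma$ and $(n-2)^\ell=(1-o(1))n^\ell$. So (9) and (5) give $s_n(\ell)\ge(1-3\gamma-o(1))n^\ell\ge(1-\delta)n^\ell$ for all admissible $\ell\ge L$. Together with (8), this proves Theorem 3. ∎

## 5. The upper bound

In the standard setting, for $x\in V_0$ and $y\in V_1$, define the set of cross edges
$$F_r(x,y)=\bigcup_{i=0}^{r-1}S^\circ(x,i)\times S^\circ(y,r-1-i).$$
The union is disjoint. If $M$ meets $F_r(x,y)$, then $\operatorname{dist}_H(x,y)\le r$.

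Suppose that both halves are $\delta$-full, that $r=d/\lg d+O(1)$, and that $d$ is large. Then at least $(1-3\delta)r$ indices $i$ have both $i$ and $r-1-i$ at most $(1-\delta)d/\lg d$. Therefore
$$(1-5\delta)\,rd^{r-1}\le|F_r(x,y)|\le rd^{r-1}.\tag{10}$$

### Proof of Theorem 1(a)

We may assume that $r$ is the least integer satisfying the hypothesis, so $r=n/\lg n+O(1)$. Put $\Lambda=(1+3\varepsilon/4)\,n\ln4$. We claim that
$$rk^{r-1}2^{-k}\ge\Lambda\qquad(r\le k\le n-1).\tag{11}$$
The logarithm of the left side is concave in $k$, so it suffices to check the endpoints. At $k=r$ the left side is $(r/2)^r\ge\Lambda$. At $k=n-1$ it is at least
$$(1+\varepsilon-o(1))\,2r\ln n=(1+\varepsilon-o(1))\,n\ln4\ge\Lambda .$$

For $r\le k\le n-1$, let $r_k$ be the least positive integer with $r_kk^{r_k-1}\ge\Lambda2^k$. Then $r_k\le r$ by (11). Since $\Lambda=O(k^2)$, we also have $r_k=k/\lg k+O(1)$.

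Choose $\delta>0$ such that $(1-6\delta)(1+3\varepsilon/4)\ge1+2\varepsilon/3$. By Theorem 3, all subcubes of dimension at least $r$ are $\delta$-full, except with probability at most $2^{n+1}\exp(-r^{3/2})$.

Two distinct vertices $x,y$ lie in opposite halves of a unique subcube, say of dimension $k+1$. If $k<r$, their distance is at most $k+1\le r$. Otherwise condition on these two halves. If both are $\delta$-full, then (4) and (10), applied to $F_{r_k}(x,y)$, show that the conditional probability of $\operatorname{dist}(x,y)>r$ is at most $e^{-(1-6\delta)\Lambda}$. A union bound gives
$$\mathbb P(\operatorname{diam}G>r)\le2^{n+1}\exp(-r^{3/2})+4^n\cdot4^{-(1+2\varepsilon/3)n}\le2^{-\varepsilon n}.\qquad∎$$

## 6. The lower bound

For the lower bound we must also exclude paths that cross the last matching several times. We estimate the expected number of distant pairs by switchings, and its variance by (3).

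### 6.1 One distant pair

Work in the standard setting. A *potential path* is a path in the graph consisting of $H_0$, $H_1$ and all $N^2$ cross edges. Let $c(P)$ be the number of cross edges of $P$.

Between two given vertices there are at most $\binom sc d^{s-c}N^{c-1}$ potential paths of length $s$ with $c\ge1$ cross edges. Indeed, choose the positions of the cross edges, build the path forwards until just before the last of them, and build the part after it backwards from the final vertex.

For $0<\omega\le8$, we have $(d+\omega)^s-d^s\le\omega s(d+\omega)^{s-1}$. So if $r=o(d)$, then
$$\sum_P(\omega/N)^{c(P)}\le\frac1N\sum_{s\le r}\big((d+\omega)^s-d^s\big)\le(1+o(1))\,\omega\,\frac{rd^{r-1}}N,\tag{12}$$
where $P$ ranges over the potential paths of length at most $r$ between two given vertices with $c(P)\ge1$.

The next proof follows the sequential conditioning used in the lopsided local lemma [7].

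**Lemma 7.** Suppose that $r\ge2$ and $d^{r-1}\le3N\ln d$. For a vertex $z$, let $\phi(z)$ be the proportion of vertices in the half of $z$ whose $\rho$-distance from $z$ is at least $r$. Then, uniformly for $x\in V_0$ and $y\in V_1$,
$$\mathbb P(\operatorname{dist}_H(x,y)>r)\ge\phi(x)\phi(y)\exp\big(-(1+o(1))\,rd^{r-1}/N\big).$$

*Proof.* The hypothesis gives $r=o(d)$. Choose $y^*\in V_0$ and $x^*\in V_1$ with $\rho(x,y^*)\ge r$ and $\rho(x^*,y)\ge r$. Let $\Omega$ be the set of perfect matchings containing $xx^*$ and $y^*y$. There are $\phi(x)\phi(y)N^2$ such choices, and they give disjoint events, each of probability at least $N^{-2}$. So it suffices to show that
$$\mathbb P(\operatorname{dist}_H(x,y)>r\mid M\in\Omega)\ge\exp\big(-(1+o(1))\,rd^{r-1}/N\big).\tag{13}$$

List as $P_1,P_2,\dots$, in order of non-decreasing length, the $x$–$y$ paths of length at most $r$ that occur in $H$ for some $M\in\Omega$. Call a cross edge of such a path *free* if it is neither $xx^*$ nor $y^*y$. Free edges avoid $x$ and $y$. Each $P_i$ has an odd number of cross edges, and a path whose only cross edge is $xx^*$ or $y^*y$ has length at least $r+1$. So $P_i$ has $f_i\ge1$ free edges.

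Let $\Omega_i$ be the set of $M\in\Omega$ for which none of $P_1,\dots,P_{i-1}$ occurs. Put
$$N_0=N-4(d+1)^{r-2}-r=(1-o(1))N .$$
We claim that $P_i$ occurs for at most $N_0^{-f_i}|\Omega_i|$ members of $\Omega_i$. Let $e_1,\dots,e_{f_i}$ be the free edges of $P_i$, and let $\Omega_{i,j}$ consist of the members of $\Omega_i$ that contain $e_1,\dots,e_j$. It is enough to prove $N_0|\Omega_{i,j}|\le|\Omega_{i,j-1}|$ for $1\le j\le f_i$.

Take $M\in\Omega_{i,j}$ and write $e_j=uv$. At least $N_0$ edges $u'v'\in M\setminus\{e_1,\dots,e_j\}$ have both ends outside $B_H(x,r-2)\cup B_H(y,r-2)$. Switch $uv$ with one of them, obtaining a matching $M'$ and a graph $H'$. Then $M'$ belongs to $\Omega$ and contains $e_1,\dots,e_{j-1}$.

Suppose that some $P\in\{P_1,\dots,P_{i-1}\}$ occurs in $H'$. It must use one of the new edges $uv',u'v$. Let $a$ be the first vertex of the first new edge on $P$, and let $b$ be the last vertex of the last new edge. The subpaths $P[x,a]$ and $P[b,y]$ lie in $H$. Both have positive length, so both have length at most $r-2$. By the choice of $u'v'$, this forces $\{a,b\}=\{u,v\}$.

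Since $uv\notin M'$, the subpath $P[a,b]$ has length at least $2$. Replacing it by the edge $uv$ gives an $x$–$y$ path in $H$ that is strictly shorter than $P$, and hence earlier in the list. This contradicts $M\in\Omega_i$. Thus $M'\in\Omega_{i,j-1}$. The partners of $u$ and $v$ in $M'$ determine $u'v'$ and $M$, so the claim follows.

The probability in (13) is therefore at least
$$\prod_i(1-N_0^{-f_i})\ge\exp\Big(-(1+o(1))\sum_iN_0^{-f_i}\Big).$$
Apply (12) with $\omega=N/N_0$. The paths using neither $xx^*$ nor $y^*y$ contribute at most $(1+o(1))rd^{r-1}/N$ to the sum. Every other path starts with $xx^*$, ends with $y^*y$, or both. Deleting these edges leaves a path of length at most $r-1$ between one of three fixed pairs of vertices. By (12), these paths contribute $O(rd^{r-2}/N)$. This proves (13). ∎

### 6.2 Proof of Theorem 1(b)

We may assume that $r$ is the largest integer satisfying the hypothesis, so $r=n/\lg n+O(1)$. Let $H_0,H_1$ be the graphs on the halves of $G$, and put
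$$d=n-1,\qquad N=2^{n-1},\qquad\lambda=rd^{r-1}/N,\qquad\delta=\varepsilon/40 .$$
Then
$$n^r=N^{1+o(1)},\qquad\frac{d^{r-1}}N\le2(1-\varepsilon)\ln n,\qquad\frac{rd^{r-2}}N=O(1),\qquad\lambda\le(2+o(1))\ln N.\tag{14}$$

**Step 1: the halves.** Condition on the two halves of $H_0$, and apply Lemma 7 with $(d-1,\,N/2,\,r-1)$ in place of $(d,N,r)$. By (14), balls of radius $r-2$ in those halves have $o(N)$ vertices. So in this application both factors $\phi$ are $1-o(1)$, and the exponent is $O(1)$. Hence the expected number of pairs at distance at least $r$ in $H_0$ is $\Omega(N^2)$.

By (1) and (14), a switching changes this number by $O(N)$. By (2), it is $\Omega(N^2)$ except with probability $e^{-\Omega(N)}$. The same holds for $H_1$.

Together with Theorem 3, this shows that the following holds with probability $1-\exp(-\Omega(n^{3/2}))$. Both $H_0$ and $H_1$ are $\delta$-full, and
$$\sum_{z\in V_i}\phi(z)=\Omega(N)\qquad(i=0,1),$$
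where $\phi$ is now defined with the parameters $(d,N,r)$. Fix such halves. From now on only $M$ is random, and $H=G$.

Call $p=(x,y)\in V_0\times V_1$ *far* if $\operatorname{dist}_H(x,y)>r$, and let $X$ be the number of far pairs. By Lemma 7 and (14),
$$\mathbb EX\ge N^{2-o(1)}e^{-\lambda}.\tag{15}$$

**Step 2: reducing the variance to a count.** For $p=(x,y)$ write $F_p=F_r(x,y)$. A *$p$-path* is a potential $x$–$y$ path of length at most $r$. Call $p$ *thin* if $|M\cap F_p|\le2$. For $e\in M$, let $Y_e$ be the number of thin pairs $p$ for which $H$ contains a $p$-path through $e$.

Let $M'$ be obtained by switching $e_1,e_2\in M$, and suppose that $p$ is far for $M'$ but not for $M$. Then $M'\cap F_p=\emptyset$, so $p$ is thin for $M$. Also $H$ contains a $p$-path through $e_1$ or $e_2$. Hence $X(M')-X(M)\le Y_{e_1}+Y_{e_2}$, and (3) gives
$$\operatorname{Var}X\le2\,\mathbb E\sum_{e\in M}Y_e^2.\tag{16}$$
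The sum in (16) counts the triples $(e,p,q)$ such that $p$ and $q$ are thin and $H$ contains both a $p$-path and a $q$-path through $e\in M$.

**Step 3: the overlap of $F_p$ and $F_q$.** Let $p=(x,y)$ and $q=(x',y')$. The intersection $F_p\cap F_q$ is the union, over $0\le i,j<r$, of the sets
$$\big(S^\circ(x,i)\cap S^\circ(x',j)\big)\times\big(S^\circ(y,r-1-i)\cap S^\circ(y',r-1-j)\big).$$
The $(i,j)$ term has size at most $d^{r-1-|i-j|}$. So the terms with $i\ne j$ have total size at most $3rd^{r-2}$. Call an index $i$ *shared* if
$$|S^\circ(x,i)\cap S^\circ(x',i)|\ge d^{i-1}\quad\text{and}\quad|S^\circ(y,r-1-i)\cap S^\circ(y',r-1-i)|\ge d^{r-2-i}.$$
Let $t(p,q)\le r$ be the number of shared indices. If $i$ is not shared, the $(i,i)$ term has size at most $d^{r-2}$. By (14),
$$\frac{|F_p\cap F_q|}N\le\frac{t(p,q)\,d^{r-1}+4rd^{r-2}}N\le2(1-\varepsilon)\,t(p,q)\ln n+O(1).\tag{17}$$

We next show that, for each $p$ and each $t\ge1$,
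$$\#\{q:\ t(p,q)=t\}\le r^2d^{r+2-t}.\tag{18}$$
Let $a$ and $b$ be the smallest and the largest shared index, so that $b-a\ge t-1$. Since $\sum_{x'}|S^\circ(x,a)\cap S^\circ(x',a)|\le d^{2a}$, the first condition at $a$ leaves at most $d^{a+1}$ choices of $x'$. In the same way, the second condition at $b$ leaves at most $d^{r-b}$ choices of $y'$. Summing over $a$ and $b$ proves (18).

**Step 4: the probability of two thin pairs.** Let $E$ be a matching consisting of $c\le2r$ cross edges, and let $F=F_p\cup F_q$. Note that $|F|/N\le2\lambda=O(n)$.

If $p$ and $q$ are thin, then $E'=(M\cap F)\setminus E$ has some size $j\le4$. There are at most $|F|^j$ choices of $E'$. For each of them, $\mathbb P(E\cup E'\subseteq M)\le(N-c-4)^{-c-j}$. Given that $E\cup E'\subseteq M$, the rest of $M$ is a uniform matching on the remaining vertices. It must avoid the members of $F$ between those vertices, and there are at least $|F|-2(c+j)N$ of these. Using (4) and $e^2<8$, we obtain
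$$\mathbb P(E\subseteq M;\ p,q\text{ thin})\le\Big(\frac8N\Big)^{c}\sum_{j=0}^4\Big(\frac{8|F|}N\Big)^{j}e^{-(1-o(1))|F|/N}\le N^{o(1)}\Big(\frac8N\Big)^{c}e^{-|F|/N}.$$
By (10), $|F|\ge2(1-5\delta)\lambda N-|F_p\cap F_q|$. So (14) and (17) give
$$\mathbb P(E\subseteq M;\ p,q\text{ thin})\le\Gamma\,(8/N)^{|E|}\,n^{2(1-\varepsilon)t(p,q)},\qquad\text{where }\Gamma=N^{20\delta+o(1)}e^{-2\lambda}.\tag{19}$$

**Step 5: triples with $t(p,q)\ge1$.** Fix $p$ and $q$. Take a union bound over the $p$-path $P$ and the at most $r$ choices of $e$ on it, and apply (19) with $E$ the set of cross edges of $P$. By (12), the expected number of triples $(e,p,q)$ is $O(r\lambda)\,\Gamma n^{2(1-\varepsilon)t(p,q)}$.

Now sum over $p$ and $q$ using (18). Since $\varepsilon\le\frac12$, the total is at most
$$N^{2+o(1)}\,\Gamma\sum_{t=1}^rn^{r+(1-2\varepsilon)t}\le N^{4-2\varepsilon+o(1)}\,\Gamma .$$

**Step 6: triples with $t(p,q)=0$.** Here we take a union bound over both paths. By (19), the expected number of these triples is at most
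$$\Gamma\sum_{(P,P',e)}(8/N)^{|E|}.$$
In this sum, $P$ and $P'$ are potential paths of length at most $r$ from $V_0$ to $V_1$, the set $E$ of all their cross edges is a matching, and $e$ is a cross edge lying on both.

By (12), the sum of $(8/N)^{c(P)}$ over all $P$ is $O(\lambda N^2)$. Given $P$, there are at most $2r^3$ ways to choose $e$, the length of $P'$, and the position and direction of $e$ in $P'$. Now build $P'$ outwards from $e$, one edge at a time. The possibilities at each step are:

* an edge of $H_0\cup H_1$, with $d$ choices, each of weight $1$;
* a cross edge of $P$, with at most one choice, of weight $1$;
* another cross edge, with at most $N$ choices, each of weight $8/N$.

So the sum is at most $O(\lambda N^2)\cdot2r^3(d+9)^{r-1}=N^{3+o(1)}$. These triples therefore contribute at most $N^{3+o(1)}\Gamma\le N^{4-2\varepsilon+o(1)}\Gamma$.

**Conclusion.** By (16) and Steps 5 and 6,
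$$\operatorname{Var}X\le N^{4-2\varepsilon+20\delta+o(1)}e^{-2\lambda}.$$
Since $20\delta=\varepsilon/2$, Chebyshev's inequality and (15) give $\mathbb P(X=0)\le N^{-3\varepsilon/2+o(1)}$. Adding the probability of the exceptional halves from Step 1, we conclude that
$$\mathbb P(\operatorname{diam}G\le r)\le N^{-3\varepsilon/2+o(1)}+\exp(-\Omega(n^{3/2}))\le2^{-\varepsilon n}$$
for large $n$. ∎

## References

[1] L. Aragão, M. Collares, G. Dahia and J. P. Marciano, *The diameter of randomly twisted hypercubes*, arXiv:2306.01728.

[2] Z. Baran and A. Šarković, *Mixing time of the lazy and simple random walk on a randomly twisted hypercube*, arXiv:2610.21976.

[3] I. Benjamini, Y. Dikstein, R. Gross and M. Zhukovskii, *Randomly twisted hypercubes – between structure and randomness*, arXiv:2211.06988.

[4] L. M. Brègman, *Some properties of nonnegative matrices and their permanents*, Soviet Math. Dokl. 14 (1973), 945–949.

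[5] P. Diaconis and M. Shahshahani, *Generating a random permutation with random transpositions*, Z. Wahrsch. Verw. Gebiete 57 (1981), 159–179.

[6] A. Dudek, X. Pérez-Giménez, P. Prałat, H. Qi, D. West and X. Zhu, *Randomly twisted hypercubes*, European J. Combin. 70 (2018), 364–373.

[7] P. Erdős and J. Spencer, *Lopsided Lovász local lemma and Latin transversals*, Discrete Appl. Math. 30 (1991), 151–154.

[8] B. Maurey, *Construction de suites symétriques*, C. R. Acad. Sci. Paris Sér. A–B 288 (1979), A679–A681.
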